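# Tightness Threshold of the Lovász SDP for Planted Cliques and Independent Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the Lovász theta semidefinite program (SDP) recovers an independent set of size $k$ planted in $G(n,p)$, or equivalently a clique planted in its complement. Whenever $n(1-p)\gg\log^2 n$, the threshold is asymptotically the larger of two quantities: the theta value of the unplanted graph, and $(\log n)/p$. Combined with the recent evaluation of $\vartheta(G(n,1/2))$ by Potechin and Xu, this places the planted clique threshold at $(1+o(1))\sqrt n$. It thereby determines the constant in the theorem of Feige and Krauthgamer. For polynomially sparse graphs we compute the threshold directly, for both cliques and independent sets. Once $k$ exceeds the unplanted theta value by a constant factor, we show that, with high probability, the SDP is tight exactly when every outside vertex has at least two neighbors in the planted set.

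## 1 Introduction

The Lovász theta function is the basic semidefinite relaxation of the maximum independent set and maximum clique problems. Feige and Krauthgamer (2000) proved that it recovers a clique of size $k\ge C\sqrt n$ planted in $G(n,1/2)$, for a sufficiently large constant $C$. The solution comes with a certificate of optimality and survives monotone changes to the graph. What is the smallest size at which this happens?

One obstruction is immediate: the relaxation fails if the unplanted graph already has theta value above $k$. It is not clear that this is the only one. The edges leaving the planted set contribute a term to the dual matrix that has the same order as $k$, so they could change the constant. In sparse graphs there is a further difficulty, because rare vertices have very few neighbors in the planted set. These local defects compete with the spectral noise when the average degree is of order $\log^2 n$.

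Our results resolve both effects. We plant an independent set in $G(n,p)$ and write $\theta=\mathbb E\,\vartheta(G(n,p))$. The SDP becomes tight at
$$k_*=\max\{\theta,\ (\log n)/p\}.$$
Thus the edges leaving the planted set cost nothing to leading order. Nor do low-degree vertices cause any failure beyond the combinatorial one. If a vertex has at most one neighbor in the planted set, that set is not the unique maximum independent set. We show that two neighbors are already enough for the SDP.

The proof rests on Schur complements. Eliminating the planted set leaves a theta problem on the other vertices, perturbed by a matrix of rank less than $k$. In dense graphs we cancel this perturbation using the free entries of the dual matrix, without knowing anything about the optimal dual solution. In sparse graphs we mark the vertices of atypical degree and eliminate the surrounding graph. This replaces the condition $d_v>1$ on the number of planted neighbors by $(1-\tau)d_v>1$, where $\tau$ measures the surrounding noise. Since $\tau<1/2$ whenever the bulk is stable, the two conditions agree on integers.

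**Relation to prior work.** The treatment of rare vertices comes from Guo, Fang and Lu (2026). For a block-model SDP with logarithmically many communities, they compress the resolvent of the noise to a marked set and obtain a scalar correction to the degree margin. We apply that idea to a different relaxation. In their model the correction separates the SDP threshold from the combinatorial one, whereas here it does not.

The entries of our certificate between the planted set and its complement are those of Feige and Krauthgamer (2000). Coja-Oghlan (2006) treated other densities for $k\ge C\sqrt{n/p}$, again with an unspecified constant. Ames and Vavasis (2011) and Hajek, Wu and Xu (2016) analyze related relaxations up to constant factors. Feige and Kilian (2001) reach $(\log n)/p$ for sets of linear size, in a stronger semirandom model, by an algorithm with additional combinatorial steps. To our knowledge, the sharp tightness threshold of the theta SDP was not known, even at $p=1/2$.

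For the unplanted graph, Juhász (1982) and Coja-Oghlan (2005) determined the order of $\vartheta$. Banks, Kleinberg and Moore (2019) and Banks and Trevisan (2019) obtained sharp estimates at bounded degree. Potechin and Xu (2026) proved that $\vartheta(G(n,1/2))=(1+o(1))\sqrt n$ with high probability. We use their theorem only to evaluate $\theta$ in Corollary 2.3(a).

## 2 Model and main results

### 2.1 Model, SDP, and planted mass

Let $G^0\sim G(n,p)$ have adjacency matrix $A$. Fix a set $S$ of $k$ vertices and let $R$ be its complement. The planted graph $G$ is obtained by deleting all edges inside $S$. Put
$$q=1-p,\qquad d=np,\qquad \mu=kp,\qquad W=A-\mathbb EA .$$
The complement of $G$ is $G(n,q)$ with a planted clique. The parameters may depend on $n$, subject to
$$1\le k\le n/2,\qquad p>0,\qquad nq/\log^2 n\to\infty. \tag{2.1}$$
For $v\in R$, let $N_v$ be its set of neighbors in $S$, and let $d_v=|N_v|$.

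For a graph $H$, let $\mathcal F(H)$ be the set of matrices $X\succeq0$ with $\operatorname{Tr}X=1$ and $X_{ij}=0$ for every edge $ij$ of $H$. With $J$ the all-ones matrix,
$$\vartheta(H)=\max_{X\in\mathcal F(H)}\langle J,X\rangle. \tag{SDP}$$
The planted matrix $X^*=\mathbf 1_S\mathbf 1_S^{\mathsf T}/k$ belongs to $\mathcal F(G)$ and has value $k$. We call the SDP *tight* if $X^*$ is its unique optimizer. The *planted mass* of a feasible matrix is $m(X)=\sum_{i\in S}X_{ii}$.

Throughout, $\theta=\mathbb E\,\vartheta(G^0)$. Unmarked matrix norms are operator norms, and "with high probability" means with probability tending to one.

### 2.2 The tightness boundary

Our first result locates the threshold and describes the local obstruction exactly.

**Theorem 2.1 (Sharp tightness threshold).** *Assume (2.1), fix $\varepsilon>0$, and let $k_*=\max\{\theta,(\log n)/p\}$. Each of the following holds with high probability.*

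1. *If $k\ge(1+\varepsilon)k_*$, the SDP is tight.*
2. *If $k\le(1-\varepsilon)k_*$, then $\vartheta(G)>k$.*
3. *If $k\ge(1+\varepsilon)\theta$, the SDP is tight if and only if $\min_{v\in R}d_v\ge2$.*
4. *Let $p\in(0,1)$ be fixed and $\omega_n\to\infty$. The SDP is tight if $k\ge\theta+\omega_nn^{1/4}$, and $\vartheta(G)>k$ if $k\le\theta-\omega_nn^{1/4}$.*

The next theorem evaluates $\theta$ at both ends of the density range.

**Theorem 2.2 (Theta values at growing degree).** *Suppose $d/\log n\to\infty$ and $p\le n^{-c}$ for a fixed $c>0$. Then, in probability and in expectation,*
$$\vartheta(G^0)=(2+o(1))\frac n{\sqrt d},\qquad \vartheta\big(\overline{G^0}\big)=\Big(\frac12+o(1)\Big)\sqrt d .$$

**Corollary 2.3 (Explicit thresholds).** *Assume (2.1) and fix $c,\varepsilon>0$.*

- *(a) If $p=1/2$, then $k_*=(1+o(1))\sqrt n$.*
- *(b) If $2(\log n)/n\le p\le n^{-c}$, then $k_*=(1+o(1))\max\{2\sqrt{n/p},\,(\log n)/p\}$.*
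- *(c) If $q\le n^{-c}$, then $k_*=(\frac12+o(1))\sqrt{nq}$.*
- *(d) If $k=o(n)$, $d\le(\frac14-\varepsilon)\log^2n$ and $kp-\log n-\log\log n\to s\in\mathbb R$, then the probability of tightness tends to $\exp(-e^{-s})$.*

The two branches in (b) meet at $d=\frac14\log^2n$.

### 2.3 Optimal value and planted overlap

In dense graphs, the optimizer moves onto the planted set abruptly at the threshold.

**Proposition 2.4 (Optimal value and planted mass).** *Assume (2.1), $p\ge n^{-1/6}$, and $k/\theta\to\kappa\in(0,\infty)$. Then $\vartheta(G)/\theta\to\max\{\kappa,1\}$ in probability. For any sequence $s_n=o(\theta)$, uniformly over $X\in\mathcal F(G)$ with $\langle J,X\rangle\ge\vartheta(G)-s_n$,*
$$m(X)\xrightarrow{\ \mathbb P\ }\begin{cases}1,&\kappa>1,\\0,&\kappa<1.\end{cases}$$

## 3 Establishing the sharp threshold

We reduce tightness to a bound on a single quantity $\Lambda$, and then bound it separately in dense and sparse graphs. The probabilistic estimates are proved in Appendices A–D.

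### 3.1 Eliminating the planted set

Suppose every $d_v$ is positive. Let $B$ be the $S\times R$ matrix with columns
$$b_v=\frac{k}{d_v}\mathbf 1_{N_v}-\mathbf 1_S,$$
and let $K=B^{\mathsf T}B/k$. Each $b_v$ sums to zero. Define
$$\Lambda=\max_{X\in\mathcal F(G[R])}\langle J+K,X\rangle=\min_Y\lambda_{\max}(J+K-Y), \tag{3.1}$$
where $Y$ ranges over symmetric matrices supported on the edges of $G[R]$. The two values agree and are attained, because both programs are strictly feasible.

**Lemma 3.1 (Dual reduction).** *Every $X\in\mathcal F(G)$ satisfies*
$$\langle J,X\rangle\le k\,m(X)+\Lambda\,(1-m(X)). \tag{3.2}$$
*In particular, the SDP is tight if $\Lambda<k$.*

*Proof.* Let $Y$ attain the minimum in (3.1), and let $\Pi=I-J/k$ act on $\mathbb R^S$. Set
$$M=\begin{pmatrix}k\Pi&B\\B^{\mathsf T}&\Lambda I-J+Y\end{pmatrix}.$$
Since $\Pi B=B$,
$$\binom xy^{\!\mathsf T}M\binom xy=k\|\Pi x+By/k\|^2+y^{\mathsf T}(\Lambda I-J-K+Y)y\ge0 .$$
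The matrix $M+J-\operatorname{diag}(kI_S,\Lambda I_R)$ is supported on the edges of $G$. Hence $\langle M,X\rangle\ge0$ is exactly (3.2).

If $\Lambda<k$, every optimizer has value $k$ and $m(X)=1$, so it is supported on $S\times S$. The only such feasible matrix of value $k$ is $X^*$. ∎

### 3.2 Cancelling the perturbation in dense graphs

At $p=1/2$ and $k\asymp\sqrt n$, the matrix $K$ has norm of order $k$, so a norm bound loses the constant. However, $K$ has small off-diagonal entries and is independent of $G[R]$. Its restriction to the edges, divided by $p$, is an admissible dual matrix that approximates $K$ well. This is the sampling device familiar from matrix completion (Candès and Recht, 2009).

**Proposition 3.2 (Dense bound).** *If $kp\ge20\log n$, then with high probability every $d_v$ is positive and*
$$\Lambda\le\vartheta(G^0)+C\left(\sqrt{\frac{nq}{kp^4}}+\frac{\log n}{\sqrt{kp^5}}+\frac1p\right), \tag{3.3}$$
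*where $C$ is universal.*

Suppose that (2.1) holds, $p\ge n^{-1/6}$, and $k/\theta$ is bounded below. Lemma A.1 gives $k\gtrsim\sqrt{nq/p}$. Considering $p\le1/2$ and $p>1/2$ separately shows that $kp/\log n\to\infty$ and $kp^3\to\infty$. After division by $k$, the three error terms in (3.3) are at most constant multiples of
$$\frac1{\sqrt{kp^3}},\qquad \frac{\log n}{kp\sqrt{kp^3}},\qquad \frac1{kp}.$$
Together with the concentration in Lemma A.1, this gives, with high probability,
$$\Lambda\le(1+o(1))\theta+o(k). \tag{3.4}$$

### 3.3 The local correction in sparse graphs

In sparse graphs we use an explicit dual matrix, whose noise is $W/\mu$. If $\sqrt d/\mu\to\sigma<1/2$, this noise has norm at most $2\sigma+o(1)<1$. The diagonal entries of $(I+W/\mu)^{-1}$ then approach $1/(1-\tau)$, where
$$\tau=\frac{1-\sqrt{1-4\sigma^2}}2<\frac12. \tag{3.5}$$
A vertex with few planted neighbors is coupled to the rest of the graph through the vector $\mathbf 1_{N_v}/d_v$, of squared norm $1/d_v$. Its Schur complement is therefore about $1-1/((1-\tau)d_v)$, which is positive for $d_v\ge2$. The next proposition handles all such vertices at once.

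**Proposition 3.3 (Sparse bound).** *Suppose $p\le n^{-1/6}$, $k\le n/2$, $\mu\ge\frac34\log n$, and $\sqrt d/\mu\to\sigma\in[0,1/2)$. There is $c>0$ such that, with high probability, either $\min_vd_v\le1$ or $\Lambda\le(1-c)k$.*

### 3.4 Proofs of the threshold statements

*Proof of Theorem 2.1.* We may pass to subsequences, so that each case distinction below holds for all $n$. We use two deterministic facts.

- Deleting edges enlarges the feasible set, so $\vartheta(G)\ge\vartheta(G^0)$.
- If $d_v=0$, then $S\cup\{v\}$ is independent and $\vartheta(G)>k$. If $d_v=1$, exchanging $v$ with its neighbor gives a second independent set of size $k$. In either case the SDP is not tight.

The variables $d_v$ are independent and $\operatorname{Bin}(k,p)$. If $p\to0$ and $\mu\le(1-\varepsilon')\log n$ for a fixed $\varepsilon'>0$, then $|R|q^k\to\infty$, so
$$\min_vd_v=0\quad\text{with high probability.} \tag{3.6}$$

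*Part 3.* Only sufficiency of $\min_v d_v\ge2$ remains. For $p\ge n^{-1/6}$, it follows from (3.4) and Lemma 3.1.

Let $p<n^{-1/6}$. By (3.6), we may assume $\mu\ge\frac34\log n$. If $d<\log^{3/2}n$, then $\sqrt d/\mu\to0$. Otherwise Theorem 2.2 gives $\mu\ge(1+\varepsilon)(2-o(1))\sqrt d$. In both cases $\sqrt d/\mu\to\sigma<1/2$ along a further subsequence. Proposition 3.3 and Lemma 3.1 apply.

*Part 1.* We have $\mathbb P(\min_vd_v\le1)\le n(1+\mu)e^{1-\mu}\to0$. Now apply part 3.

*Part 2.* If $k_*=\theta$, use $\vartheta(G)\ge\vartheta(G^0)$ and Lemma A.1. Otherwise $\theta<(\log n)/p$. By Lemma A.1 and (2.1), this forces $p\to0$, and (3.6) applies.

*Part 4.* For fixed $p$, Lemma A.1 gives $\theta\asymp\sqrt n$ and $\vartheta(G^0)=\theta+O_{\mathbb P}(n^{1/4})$. This proves the failure assertion. For $k\ge\theta$, the error in (3.3) is $O(n^{1/4})$, which proves the success assertion. ∎

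*Proof of Corollary 2.3.* Part (a) follows from the theorem of Potechin and Xu stated in Section 1 and the concentration in Lemma A.1. Part (c) is Theorem 2.2 applied to the complement. Part (b) follows from Theorem 2.2 when $d/\log n\to\infty$. When $d=O(\log n)$, Lemma A.1 gives $\theta=o((\log n)/p)$, so (b) holds there as well.

In (d), the condition $k=o(n)$ implies $d/\log n\to\infty$. Theorem 2.2 then gives $\liminf k/\theta>1$. Moreover, $\mathbb P(d_v\le1)=(1+o(1))e^{-s}/n$. Independence and Theorem 2.1(3) give the stated limit. ∎

*Proof of Proposition 2.4.* By (3.2) and (3.4), every feasible $X$ satisfies
$$\langle J,X\rangle/\theta\le\kappa\,m(X)+1-m(X)+o_{\mathbb P}(1),$$
with an error that does not depend on $X$. On the other hand,
$$\vartheta(G)\ge\max\{k,\vartheta(G^0)\}=(\max\{\kappa,1\}+o_{\mathbb P}(1))\theta.$$
Comparing these bounds proves both claims. ∎

## 4 Recovery under adversarial changes

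The threshold is unchanged in the semirandom model of Feige and Krauthgamer.

**Corollary 4.1 (Monotone changes).** *Assume (2.1) and $k\ge(1+\varepsilon)k_*$. With high probability, the SDP is tight for every graph obtained from $G$ by adding edges that do not lie inside $S$.*

Indeed, adding such edges shrinks the feasible set without removing $X^*$. In clique language, the SDP recovers a clique of size $(1+\varepsilon)\sqrt n$ in $G(n,1/2)$, even after arbitrary deletions of other edges.

A stronger adversary chooses $S$ after seeing $G^0$. The planted set then need not be maximum. Feige and Grinberg (2020) analyze the theta function in this model when $k$ is a sufficiently large multiple of $\sqrt n$. The same reduction gives the sharp constant.

**Theorem 4.2 (Adversarial location).** *Fix $p\in(0,1)$ and $\varepsilon>0$. There is $C$ such that, with high probability, the following holds simultaneously for all $S$ with $|S|\ge(1+\varepsilon)\theta$. The graph $G_S$ obtained by deleting the edges inside $S$ satisfies*
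$$|S|\le\vartheta(G_S)\le|S|+C\log n .$$

The size condition is sharp, since $\vartheta(G_S)\ge\vartheta(G^0)$. Appendix E gives the proof.

## 5 Discussion

The theta SDP has just two obstructions to exact recovery. One is the value it assigns to the unplanted graph. The other is a vertex with at most one neighbor in the planted set.

At densities not covered by Corollary 2.3, including fixed $p\ne1/2$, we identify the threshold with $\theta$ but do not evaluate $\theta$ in closed form. We also do not treat $nq=O(\log^2n)$, or show that the window in Theorem 2.1(4) has the optimal width.

These thresholds concern one relaxation and are not computational lower bounds. In the unperturbed model, message passing finds cliques of size $(1+\varepsilon)\sqrt{n/e}$ (Deshpande and Montanari, 2015).

## Appendix A. Probability and random-matrix inputs

We use the following published results.

**Theta identities** (Lovász, 1979). For a graph $H$ on $n$ vertices, $\vartheta(H)\vartheta(\overline H)\ge n$. Also, $\vartheta(H)=\min_Y\lambda_{\max}(J-Y)$ over symmetric $Y$ supported on the edges. Finally, $\vartheta(H)=\max\sum_v\langle u_0,u_v\rangle^2$ over unit vectors $u_0$ and $(u_v)$ with $u_v\perp u_w$ for every edge $vw$.

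**Norm bound** (Latała, van Handel and Youssef, 2018, Section 4). Let $Z$ be symmetric, of size at most $n$, with independent centered entries on and above the diagonal. Suppose $|Z_{ij}|\le b$ and $\sum_j\mathbb EZ_{ij}^2\le v$ for every $i$. For each $\eta>0$, there is $C_\eta$ such that
$$\|Z\|\le(2+\eta)\sqrt v+C_\eta b\sqrt{\log n} \tag{A.1}$$
with probability at least $1-n^{-10}$. The same bound holds for $\mathbb E\|Z\|$.

**Convex concentration** (Talagrand; see Boucheron, Lugosi and Massart, 2013). Let $f$ be a convex $L$-Lipschitz function of independent variables, each taking values in an interval of length $b$. Then
$$\mathbb P(|f-\operatorname{Med}f|>t)\le4e^{-t^2/(4L^2b^2)}. \tag{A.2}$$

We also use the semicircle law and the standard Chernoff, Hoeffding, Efron–Stein, symmetrization and contraction inequalities.

The first lemma records known facts (Juhász, 1982; Coja-Oghlan, 2005), with a short proof.

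**Lemma A.1 (Size and concentration).** *Deleting a vertex lowers $\vartheta$ by at most one, and $\operatorname{Var}\vartheta(G^0)\le\theta$. If $npq\ge\log n$, then $\theta\asymp\sqrt{nq/p}$. Under (2.1), $\theta\to\infty$ and $\vartheta(G^0)/\theta\to1$ in probability.*

*Proof.* Take optimal vectors in the third theta identity. Removing $u_v$ shows that
$$0\le\vartheta(G^0)-\vartheta(G^0-v)\le\langle u_0,u_v\rangle^2\le1 .$$
The squares of these differences therefore sum to at most $\vartheta(G^0)$. Group the edges by their larger endpoint. Since $G^0-v$ does not depend on the group of $v$, the Efron–Stein inequality gives the variance bound.

Taking $Y=A/p$, and likewise for the complement, gives
$$\vartheta(G^0)\le1+\|W\|/p,\qquad \vartheta\big(\overline{G^0}\big)\le1+\|W\|/q. \tag{A.3}$$
The order of $\theta$ follows from (A.1) and the product inequality. Since $\theta$ is nonincreasing in $p$, it diverges under (2.1). Chebyshev's inequality finishes the proof. ∎

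The next lemma uses the Schur-complement method of local semicircle laws (Erdős, Knowles, Yau and Yin, 2013), at a fixed point outside the spectrum.

**Lemma A.2 (Resolvent entries).** *Suppose $d/\log n\to\infty$ and $p\le n^{-c}$. Fix $z>2$, and put $H=W/\sqrt d$ and $g=(z-\sqrt{z^2-4})/2$. With high probability, $\Gamma=(zI+H)^{-1}$ is positive definite and*
$$\Gamma_{ii}=g+o(1),\qquad \Gamma_{ij}=-\frac{g^2+o(1)}{\sqrt d},$$
*uniformly over vertices $i$ and edges $ij$ of $G^0$.*

*Proof.* Let $\delta=(z-2)/2$. By (A.1), $\|H\|\le2+\delta$ with high probability. For a set $T$ of one or two vertices, delete the corresponding rows and columns of $H$. Let $\Gamma^{(T)}$ be the resolvent of this minor if its norm is at most $2+\delta$, and zero otherwise. Then $0\preceq\Gamma^{(T)}\preceq\delta^{-1}I$, and $\Gamma^{(T)}$ is independent of the deleted entries. Write $h_i$ for column $i$ of $H$ with the coordinates in $T$ removed.

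*Diagonal entries.* Take $T=\{i\}$. The map $h\mapsto(h^{\mathsf T}\Gamma^{(T)}h)^{1/2}$ is convex and $\delta^{-1/2}$-Lipschitz. Apply (A.2) with $b=d^{-1/2}$ and take a union bound over $i$. This gives
$$h_i^{\mathsf T}\Gamma^{(T)}h_i=\frac qn\operatorname{Tr}\Gamma^{(T)}+o(1)=g+o(1),$$
where the last step uses interlacing and the semicircle law. Hence $\Gamma_{ii}=(z-g+o(1))^{-1}=g+o(1)$.

*A sampling bound.* Let $\xi_l$ be independent $\operatorname{Ber}(p)$ variables. Let $\|a\|_2=O(1)$ and $b\ge\max\{\|a\|_\infty,p^{1/4}\}$. For $|t|=c\log n/(2b)$,
$$\log\mathbb E\,e^{t\sum_la_l(\xi_l-p)}\le p\sum_l(e^{ta_l}-1-ta_l)\le p\|a\|_2^2\,b^{-2}e^{|t|b}\le\|a\|_2^2 .$$
Thus, except with probability $O(n^{-10})$,
$$\Big|\sum_la_l(\xi_l-p)\Big|\le20b/c. \tag{A.4}$$

*Entries on edges.* Take $T=\{i,j\}$. Applying (A.4) to each row of $\Gamma^{(T)}$ gives $\|\Gamma^{(T)}h_j\|_\infty=O(d^{-1/2})$. Also, $\|h_j\|_2\le z$ with high probability, for all $j$.

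Condition on the minor and on $h_j$, and apply (A.4) to $a=\Gamma^{(T)}h_j$ with $b=O(d^{-1/2})+p^{1/4}$. This gives $h_i^{\mathsf T}\Gamma^{(T)}h_j=o(d^{-1/2})$, simultaneously for all pairs.

The Schur formula for the $T\times T$ block of $\Gamma$ gives
$$\Gamma_{ij}=-\big(H_{ij}-h_i^{\mathsf T}\Gamma^{(T)}h_j\big)\big(\Gamma_{ii}\Gamma_{jj}-\Gamma_{ij}^2\big).$$
On an edge, the first bracket is $(1+o(1))/\sqrt d$. The second is bounded, so $\Gamma_{ij}=o(1)$. The second bracket therefore equals $g^2+o(1)$. ∎

The last input uses symmetrization and contraction over a nuclear-norm ball, as in Davenport, Plan, van den Berg and Wootters (2014).

**Lemma A.3 (Matrices supported on random edges).** *Suppose $d\ge\log n$. With high probability, every symmetric matrix $Y$ supported on the edges of $G^0$ satisfies*
$$q\sum_{i,j}|Y_{ij}|\le C\sqrt d\,\|Y\|_*,$$
*where $\|\cdot\|_*$ is the nuclear norm and $C$ is universal.*

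*Proof.* Let $\Xi$ be the supremum of $\sum_{i<j}(A_{ij}-p)|Y_{ij}|$ over all symmetric $Y$ with $\|Y\|_*\le1$. Let $(\epsilon_{ij})$ be a symmetric array of independent signs. Symmetrization, contraction and (A.1) give
$$\mathbb E\,\Xi\le C\,\mathbb E\sup_Y\sum_{i<j}\epsilon_{ij}A_{ij}Y_{ij}\le C\,\mathbb E\|(\epsilon_{ij}A_{ij})\|\le C'\sqrt d .$$
The function $\Xi$ is convex and $1$-Lipschitz in $(A_{ij})_{i<j}$. By (A.2), $\Xi\le2C'\sqrt d$ with high probability. If $Y$ is supported on the edges, the sum defining $\Xi$ equals $q\sum_{i<j}|Y_{ij}|$. ∎

## Appendix B. The dense bound

*Proof of Proposition 3.2.* By Chernoff's inequality, $d_v\ge kp/2$ for all $v\in R$ with high probability. Condition on such a degree sequence. The sets $N_v$ are then independent uniform subsets of the prescribed sizes.

*Entries of the perturbation.* We have $0\le K_{vv}=k/d_v-1\le2/p$. For $v\ne w$,
$$K_{vw}=\frac{k}{d_vd_w}\Big(|N_v\cap N_w|-\frac{d_vd_w}k\Big).$$
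Let $s=(8/(kp^3))^{1/2}$. Given $N_v$, these entries are independent over $w$. Hoeffding's inequality for sampling without replacement gives $\mathbb P(|K_{vw}|>ts)\le2e^{-2t^2}$, and hence $\mathbb E\,e^{K_{vw}^2/s^2}\le3$. Union bounds now show that, with high probability,
$$\max_{v\ne w}|K_{vw}|\le2s\sqrt{\log n},\qquad \max_v\sum_{w\ne v}K_{vw}^2\le2ns^2. \tag{B.1}$$

*Cancellation.* Condition on all edges between $S$ and $R$. Let $Y_0$ be an optimal dual matrix for $\vartheta(G[R])$, and define
$$(Y_1)_{vw}=A_{vw}K_{vw}/p\qquad(v,w\in R).$$
Both matrices are supported on the edges of $G[R]$. By (3.1),
$$\Lambda\le\lambda_{\max}(J-Y_0)+\|K-Y_1\|\le\vartheta(G^0)+\|K-Y_1\| .$$

The diagonal of $K-Y_1$ has norm at most $2/p$. Its off-diagonal entries are independent and centered, with variance $(q/p)K_{vw}^2$ and absolute value at most $|K_{vw}|/p$. Apply (A.1) with $v=2ns^2q/p$ and $b=2s\sqrt{\log n}/p$, as permitted by (B.1). This gives (3.3). ∎

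## Appendix C. The sparse bound

*Proof of Proposition 3.3.* Let $\tau$ be as in (3.5).

*The background resolvent.* Since $\sqrt{\log n}=o(\mu)$, the bound (A.1) gives, with high probability,
$$\|W\|/\mu\le2\sigma+o(1),\qquad \|W_{SS}\|/\mu=o(1). \tag{C.1}$$
Moreover,
$$\max_i\big[(I+W/\mu)^{-1}\big]_{ii}\le\frac1{1-\tau}+o(1). \tag{C.2}$$
For $\sigma=0$, this follows from (C.1). For $\sigma>0$, we have $d\gtrsim\log^2n$. Lemma A.2 then applies with $z=1/\sigma$, and $zg=1/(1-\tau)$.

*Marked vertices.* Fix $\eta\in(0,1/2)$, to be chosen in terms of $\sigma$ alone. Set
$$\mathcal M=\{v\in R:|d_v-\mu|>\eta\mu\},\qquad R_0=R\setminus\mathcal M .$$
If $\mu\ge6\eta^{-2}\log n$, then $\mathcal M$ is empty with high probability, and the statements about marked vertices below are vacuous. Otherwise
$$\mu=O(\log n),\qquad d\le\mu^2,\qquad k=n\mu/d\ge n/\mu .$$

In this second case, Chernoff's inequality gives $\mathbb P(v\in\mathcal M)\le n^{-a}$ for some fixed $a>0$. The same bound holds conditional on one specified edge from $v$ to $S$. These events are independent over $v$.

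Let $\ell=\lceil3/a\rceil$. With high probability, $|\mathcal M|\le n^{1-a/2}$. Also, no vertex of $S$ has $\ell$ marked neighbors, because $k(dn^{-a})^\ell\to0$.

Put $D=\lceil\ell/\eta^2\rceil$, and split $\mathcal M$ into
$$\mathcal M_1=\{v\in\mathcal M:d_v\le D\},\qquad \mathcal M_2=\mathcal M\setminus\mathcal M_1 .$$
Since $\mathbb P(d_v\le D)\le n^{-3/4+o(1)}$, we have $|\mathcal M_1|\le n^{1/3}$ with high probability.

For $j=1,2$, let $F_j$ have columns $\mathbf 1_{N_v}/d_v$ for $v\in\mathcal M_j$, with a zero column if $d_v=0$. The column sums of $F_2$ equal one and its row sums are at most $\ell/D$. Therefore
$$\|F_2\|\le\eta. \tag{C.3}$$

*The resolvent next to marked vertices.* Let
$$U=S\cup R_0,\qquad P=I+W_{UU}/\mu,\qquad Q=\bigcup_{v\in\mathcal M_1}N_v .$$
By (C.1), $P\succeq(1-2\sigma-o(1))I$. For a positive definite matrix $M$, one has $(M_{UU})^{-1}\preceq(M^{-1})_{UU}$. Hence the diagonal entries of $P^{-1}$ also satisfy the bound in (C.2).

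Condition on all the $d_v$, and on all edges of $G^0$ except those between $S$ and $\mathcal M_1$. This determines $P$. The sets $N_v$, $v\in\mathcal M_1$, remain independent and uniform.

These sets are pairwise disjoint except with probability $O(n^{2/3}/k)=o(1)$. Given disjointness, $Q$ is a uniform subset of $S$ of a prescribed size, at most $Dn^{1/3}$. Thus
$$\mathbb E\sum_{i\ne j\in Q}(P^{-1})_{ij}^2\le\frac{|Q|^2}{k^2}\cdot k\|P^{-1}\|^2=o(1).$$
With high probability, it follows that
$$(P^{-1})_{QQ}\preceq\Big(\frac1{1-\tau}+o(1)\Big)I .$$

From now on, work on the event $\min_vd_v\ge2$. Extend $F_1$ by zero rows to $U$. Its columns have disjoint supports in $Q$ and squared norms at most $1/2$, so
$$F_1^{\mathsf T}P^{-1}F_1\preceq\Big(\frac1{2(1-\tau)}+o(1)\Big)I. \tag{C.4}$$
The constant on the right is less than one. The quadratic form of
$$N_0=\begin{pmatrix}P&F_1\\F_1^{\mathsf T}&I\end{pmatrix}$$
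at $(x,y)$ equals
$$(x+P^{-1}F_1y)^{\mathsf T}P(x+P^{-1}F_1y)+y^{\mathsf T}(I-F_1^{\mathsf T}P^{-1}F_1)y .$$
This change of variables has an inverse of norm at most $1+\|P^{-1}\|$. Hence $N_0\succeq5cI$ for some $c\in(0,1/5)$ that depends only on $\sigma$. Choose $\eta=c$.

*The dual matrix.* Let $F$ be the $S\times R$ matrix whose column $v$ is $W_{S,v}/d_v$ for $v\in R_0$, and $\mathbf 1_{N_v}/d_v$ for $v\in\mathcal M$. Let $W'$ be $W_{R_0R_0}$ extended by zeros to $R\times R$. Consider
$$N=\begin{pmatrix}I&F\\F^{\mathsf T}&I+W'/\mu\end{pmatrix}.$$
It differs from $N_0\oplus I_{\mathcal M_2}$ in three places:

- the block $W_{SS}/\mu$ is absent, which changes the norm by $o(1)$;
- the columns in $R_0$ are rescaled by $\mu/d_v\in[1-2\eta,1+2\eta]$, which changes it by at most $2\eta$;
- the block $F_2$ is present, which changes it by at most $\eta$, by (C.3).

Thus $N\succeq(2c-o(1))I$. Taking a Schur complement gives
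$$F^{\mathsf T}F-W'/\mu\preceq(1-2c+o(1))I. \tag{C.5}$$

Since $\Pi F=B/k$, we have $K\preceq kF^{\mathsf T}F$. In (3.1), take $Y=A_{R_0R_0}/p$, extended by zeros. Then
$$J-Y=-W'/p+I_{R_0}+\big(J-\mathbf 1_{R_0}\mathbf 1_{R_0}^{\mathsf T}\big).$$
The last term has norm at most $\sqrt{2n|\mathcal M|}=o(k)$. By (C.5),
$$\frac{J+K-Y}{k}\preceq F^{\mathsf T}F-\frac{W'}\mu+o(1)I\preceq(1-c)I .$$
Hence $\Lambda\le(1-c)k$. ∎

## Appendix D. Theta values at growing degree

*Proof of Theorem 2.2.* By (A.1) and (A.3), $\vartheta(G^0)\le(2+o_{\mathbb P}(1))n/\sqrt d$. We prove the upper bound for the complement next.

Fix $2<z_1<z_2$. Let $\Gamma_1,\Gamma_2$ and $g_1>g_2$ be the corresponding quantities in Lemma A.2. The matrix
$$Z=\frac{\Gamma_1-\Gamma_2}{g_1-g_2}$$
is positive semidefinite. Uniformly, its diagonal entries are $1+o(1)$, and its entries on edges of $G^0$ are $-(g_1+g_2+o(1))/\sqrt d$.

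Let $X\in\mathcal F(\overline{G^0})$. Its off-diagonal part is supported on the edges of $G^0$ and has nuclear norm at most two. Lemma A.3 gives $\sum_{i\ne j}|X_{ij}|=O(\sqrt d)$, uniformly in $X$. Therefore
$$0\le\langle Z,X\rangle=1-\frac{g_1+g_2}{\sqrt d}\big(\langle J,X\rangle-1\big)+o(1).$$
This gives $\vartheta(\overline{G^0})\le(1+o_{\mathbb P}(1))\sqrt d/(g_1+g_2)$. Letting $z_1,z_2\downarrow2$ makes $g_1+g_2$ tend to two.

The product of the two upper bounds is $(1+o_{\mathbb P}(1))n$. The inequality $\vartheta(G^0)\vartheta(\overline{G^0})\ge n$ therefore supplies both lower bounds. The variance bound in Lemma A.1, applied to each graph, gives the assertions about expectations. ∎

## Appendix E. Adversarial location

*Proof of Theorem 4.2.* Fix $\delta\in(0,p/2)$, to be chosen below, and let $r=\lceil2\delta^{-2}\log n\rceil$.

*Few exceptional vertices and pairs.* Fix $S$ with $k=|S|\ge\theta$. The events
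$$|d_w-kp|>\delta k\qquad(w\notin S)$$
are independent, each with probability at most $2e^{-2\delta^2k}$. Given $N_v$, the same holds for the events
$$\big||N_v\cap N_w|-p\,d_v\big|>\delta k\qquad(w\notin S\cup\{v\}).$$
For large $n$, the probability that $r$ events in one such family occur is at most $(2ne^{-2\delta^2k})^r\le n^{-2k}$. Take a union bound over $k$, $S$ and $v$. With high probability, fewer than $r$ events occur in every family.

*The reduced problem.* Fix any $S$ with $k\ge(1+\varepsilon)\theta$. Delete the fewer than $r$ outside vertices with $|d_w-kp|>\delta k$. If no outside vertex remains, the claim follows from Lemma A.1. Otherwise define $K$ and $\Lambda$ for the remaining graph.

All entries of $K$ have absolute value at most $2/p$, by its diagonal bound and positive semidefiniteness. In each row, all but at most $r$ entries have absolute value at most $C_p\delta$, counting the diagonal among the exceptions. The symmetric matrix formed by the diagonal and the larger entries therefore has norm at most $2r/p$.

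Lemma A.3, applied to the complement, gives $\sum_{v\ne w}|X_{vw}|\le C_p'\sqrt n$ for every $X\in\mathcal F(G^0)$. A feasible matrix in (3.1) belongs to $\mathcal F(G^0)$ after extension by zeros. Consequently,
$$\Lambda\le\vartheta(G^0)+2r/p+C_pC_p'\,\delta\sqrt n .$$

Since $\theta\asymp\sqrt n$, we can fix $\delta$ so that the right side is less than $(1+\varepsilon)\theta$ with high probability. Lemma 3.1 shows that the remaining graph has theta value $k$. By Lemma A.1, restoring the deleted vertices adds at most $r$. ∎
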